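\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The trace decides the Central Limit Theorem\\ for polynomial ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the linear statistics of a polynomial ensemble satisfy a Central Limit Theorem. This class contains every Multiple Orthogonal Polynomial Ensemble, with any number of weights. Our only standing assumption is that the points stay in a bounded interval.

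We prove that a single statistic decides the question: if the sum of the points is asymptotically Gaussian, then so is every linear statistic with a $C^2$ test function. We also find all Gaussian limits. They correspond bijectively to the hulls in the upper half-plane, and for ensembles with $m$ weights the conformal map of the hull is rational of degree at most $m+1$. The proof uses no recurrence relations. It combines a bilinear identity for characteristic polynomials with estimates from value distribution theory.

As applications, we treat all ensembles with an infinitely divisible trace, and we characterize Gaussian fluctuations of discrete ensembles by the zeros of a Wronskian.
\end{abstract}

\section{Introduction}

Fix a Borel measure $\mu$ on $\R$ and real, locally $\mu$-integrable functions $g_1,\dots,g_N$. Write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. When
\begin{equation}\label{eq:PE}
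\frac1Z\,\Delta(x)\det\big(g_j(x_i)\big)_{i,j=1}^N\prod_{i=1}^N d\mu(x_i)
\end{equation}
is a probability measure on $\R^N$, it is called a \emph{polynomial ensemble} \cite{KS}. We put
\[
X(f)=\sum_{i=1}^N f(x_i),\qquad S=\sum_{i=1}^N x_i,\qquad P(z)=\prod_{i=1}^N(z-x_i).
\]
These are the linear statistic of $f$, the \emph{trace}, and the characteristic polynomial. Thus $S=X(\iota)$, where $\iota(x)=x$. This paper answers two questions. For which sequences of polynomial ensembles are the fluctuations of $X(f)$ Gaussian in the limit? Which Gaussian fields can arise?

\subsection{Multiple Orthogonal Polynomial Ensembles}\label{ss:mope}

Suppose that the $g_j$ are the functions
\begin{equation}\label{eq:mope}
x^{l}w_r(x),\qquad 0\le l<k_r,\quad 1\le r\le m,\qquad k_1+\dots+k_m=N.
\end{equation}
Then \eqref{eq:PE} is a Multiple Orthogonal Polynomial Ensemble (MOPE) with $m$ weights, and $\E P$ is the type II multiple orthogonal polynomial $p_{\vec k}$, see \cite{K}. The case $m=1$ gives the Orthogonal Polynomial Ensembles. Other examples come from matrix models with external source, the two-matrix model, products of random matrices, Angelesco and Nikishin systems, and Schur measures.

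We often use the following closure property. Multiplying \eqref{eq:PE} by $\prod_i w(x_i)$ with $w\ge0$ and normalizing only changes $\mu$. So the result is again a polynomial ensemble, and a MOPE keeps its number of weights.

Throughout, $(\mathbb P_n)$ is a sequence of polynomial ensembles \emph{whose points lie in a fixed compact interval $I$}. The measure $\mu$, the functions $g_j$ and the number of points may depend on $n$ in any way. We write
\[
\xi_n(f)=X_n(f)-\E X_n(f).
\]
In many models the points lie in $I$ only with probability tending to one. We then condition on that event. By the closure property this gives a sequence as above, and the law changes by $o(1)$ in total variation. All our results therefore apply to such models, with $X_n(f)$ centered by its conditional mean.

\subsection{Universality of global fluctuations}

Johansson \cite{J1} proved that for unitary ensembles with one cut, $\xi_n(f)$ converges to a normal law without any normalization. With several cuts this fails in general \cite{Pastur,Shch}. Breuer and Duits \cite{BD} showed that the Central Limit Theorem (CLT) holds for a biorthogonal ensemble whose recurrence matrix is banded and asymptotically Toeplitz.

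The work closest to ours is by Duits, Fahs and Kozhan \cite{DFK}. They consider MOPEs whose nearest neighbor recurrence coefficients have limits $a_j,b_j$. For polynomial $f$ they obtain a CLT with variance
\begin{equation}\label{eq:var}
\sum_{l\ge1}l\,f_lf_{-l},\qquad\text{where}\quad f(c(\zeta))=\sum_{l\in\mathbb Z}f_l\zeta^l\quad\text{near }\zeta=\infty,
\end{equation}
and the symbol $c$ is
\begin{equation}\label{eq:DFK}
c(\zeta)=\zeta+\sum_{j=1}^m\frac{a_j}{\zeta-b_j}.
\end{equation}
They also observe that some block Toeplitz limits of the recurrence matrix give a CLT while others do not. This leaves open what separates the two cases, and whether variances of another form can occur.

For general discrete particle systems, Bufetov and Gorin \cite{BG1,BG2} characterized the law of large numbers together with the CLT through the asymptotics of all derivatives of a Schur generating function. Recent results on tilings and discrete log-gases include \cite{BGG,Huang}. All these approaches need asymptotic information on a whole family of observables. We show that for polynomial ensembles, Gaussianity can be read off from one real random variable.

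\subsection{Hulls and their symbols}

Let $\HH$ be the upper half-plane. A \emph{hull} is a bounded, relatively closed set $K\subset\HH$ such that $\HH\setminus K$ is a simply connected domain. There is a unique conformal map $c_K:\HH\setminus K\to\HH$ with $c_K(\zeta)=\zeta+O(1/\zeta)$ at infinity, and it extends by reflection to a full neighborhood of infinity \cite{Lawler}. We call $c_K$ the \emph{symbol} of $K$. For a polynomial $f$, let $\sigma_K^2(f)$ be the finite sum \eqref{eq:var} with $c=c_K$. For example, the closed half-disc with center $b$ and radius $\sqrt a$ has symbol $\zeta+a/(\zeta-b)$, and it gives the variance of the Gaussian Unitary Ensemble (GUE).

The hull attached to a sequence of ensembles will be found from the rational functions
\begin{equation}\label{eq:Phin}
\Phi_n(z)=z+\frac{\Cov(S_n,P_n(z))}{\E P_n(z)} .
\end{equation}
For a MOPE, $\Phi_n$ is the ratio $p_{\vec k+\vec e_r}/p_{\vec k}$ up to an additive constant, see Remark \ref{rem:ratio}.

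\subsection{Main results}

A \emph{limit field} of $(\mathbb P_n)$ is a limit of $(\xi_n(f))_{f\in C^2(I)}$ along a subsequence, in the sense of finite-dimensional distributions. We will see that every subsequence has a limit field, and that all moments converge as well. Constants count as Gaussian variables.

\begin{theorem}[The trace decides]\label{thm:main}
For every sequence of polynomial ensembles in $I$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every subsequential limit law of $S_n-\E S_n$ is Gaussian.
\item[(b)] For every $r>0$ and all large $n$, the function $t\mapsto\E e^{tS_n}$ has no zeros in the complex disc $|t|\le r$.
\item[(c)] Every limit field is Gaussian.
\end{enumerate}
\end{theorem}

\begin{theorem}[The Gaussian limits]\label{thm:class}
\leavevmode
\begin{enumerate}
\item[(i)] For every Gaussian limit field $\xi$ there is a unique hull $K$ such that $\Var\xi(f)=\sigma_K^2(f)$ for all real polynomials $f$. Along the subsequence that defines $\xi$ we have $\Phi_n\to c_K^{-1}$ on $\HH$.
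\item[(ii)] If all $\mathbb P_n$ are MOPEs with at most $m$ weights, then $c_K(\zeta)-\zeta$ is a rational function with at most $m$ poles, counted with multiplicity.
\item[(iii)] Every hull arises in (i), for some interval $I$ and some sequence of polynomial ensembles in $I$.
\end{enumerate}
\end{theorem}

Together the two theorems give a necessary and sufficient condition for the CLT.

\begin{corollary}\label{cor:iff}
The statistic $\xi_n(f)$ converges to a normal law for every real polynomial $f$ if and only if $S_n-\E S_n$ converges to a normal law and $\Phi_n$ converges on $\HH$. In that case the CLT holds for all real $f\in C^2(I)$, and for polynomials the variance is \eqref{eq:var} with $c=(\lim\Phi_n)^{-1}$.
\end{corollary}

By part (ii), the formula \eqref{eq:var}--\eqref{eq:DFK} describes every CLT that a sequence of MOPEs with $m$ weights can satisfy, once multiple and non-real poles are allowed. For $m=1$ the only Gaussian limits are those of the GUE, shifted and rescaled.

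Part (i) also shows that a Gaussian limit always comes from a Gaussian Free Field. Let $G(z,w)=\log|(z-\bar w)/(z-w)|$ and $\Phi=c_K^{-1}$. By \eqref{eq:cov} below, the fluctuations of $\arg P_n(z)$, $z\in\HH$, have limiting covariance $\frac12\big(G(\Phi(z),\Phi(w))-G(z,w)\big)$. In the variable $\Phi(z)$, this is a multiple of the difference of the Green functions of $\HH$ and $\HH\setminus K$. So it is the covariance of the Dirichlet Gaussian Free Field on $\HH$, restricted to $K$ and extended harmonically.

\begin{remark}
Three small examples show the role of the hypotheses in Theorem \ref{thm:main}. A single normally distributed point has a Gaussian trace, but $X(x^2)$ is not Gaussian. So some confinement is needed. A single point uniform on $\{-1,1\}$ has constant $X(x^2)$, so $x^2$ cannot replace $x$. Finally, on $\{0,1,2,3\}$ take the biorthogonal ensemble built from the families $(1_{\{0,1\}},1_{\{2,3\}})$ and $(1_{\{0,2\}},1_{\{3\}}-1_{\{1\}})$. It is uniform on the two configurations $\{0,3\}$ and $\{1,2\}$, so its trace is constant while $X(x^2)$ takes two values. Hence the theorem fails for general determinantal processes.
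\end{remark}

Some ingredients of the proof are classical. The bilinear identity in Section \ref{sec:char} is the differential Fay identity of the KP hierarchy \cite{TT}, and related formulas for MOPEs are in \cite{Delvaux}. Its dispersionless form has the shape of \eqref{eq:cov} and is known to be tied to univalent functions \cite{TT,Teo}. That the absence of zeros of a generating function forces the \emph{same} variable to be Gaussian is an old principle, see \cite{MS}. The new step is Proposition \ref{prop:zerofree}. It carries the absence of zeros from the trace to other statistics, about which nothing is assumed.

We do not describe the non-Gaussian limits. We also note that the theorem of \cite{DFK} for varying weights does not assume confinement, although all its examples are confined.

\subsection{Overview of the paper}

Section \ref{sec:char} derives the bilinear identity and uses it to bound the fluctuations of an arbitrary polynomial ensemble. Section \ref{sec:zeros} is the core of the argument. There we show that the average number of zeros of the moment generating function changes almost linearly as we insert characteristic polynomials at far away points. Since this number is bounded, its slope must be tiny. Section \ref{sec:proofs} proves the main results, and Section \ref{sec:appl} contains applications.

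\section{Characteristic polynomials}\label{sec:char}

Our statements are covariant under increasing affine maps, so we take $I=[-1,1]$ and let $\mu$ be supported in $I$. The letter $C$ denotes absolute constants. We write $\|f\|$ for the norm of the space $\mathcal X$ of complex $C^2$ functions on $I$.

\subsection{A bilinear identity}

\begin{lemma}\label{lem:fay}
Consider a polynomial ensemble in $I$. Let $f\in\mathcal X$ and write $\langle F\rangle=\E[Fe^{X(f)}]$. Then for all $z,w\in\C$,
\[
(z-w)\langle1\rangle\langle P(z)P(w)\rangle=\langle(z+S)P(z)\rangle\langle P(w)\rangle-\langle P(z)\rangle\langle(w+S)P(w)\rangle .
\]
\end{lemma}

\begin{proof}
Let $A$ be the square matrix with columns indexed by $k=0,\dots,N+1$, whose first $N$ rows are $(\int x^kg_je^f\,d\mu)_k$ and whose last two rows are $(w^k)_k$ and $(z^k)_k$. Put $\kappa=Z/N!$. By Andr\'eief's identity, the upper left $N\times N$ minor equals $\kappa\langle1\rangle$. Since $\Delta(x_1,\dots,x_N,w,z)=(z-w)P(z)P(w)\Delta(x)$, we also get $\det A=\kappa(z-w)\langle P(z)P(w)\rangle$.

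Border the upper left minor by the row $(u^k)_k$, where $u\in\{w,z\}$, and by one more column. Column $N$ gives $\kappa\langle P(u)\rangle$. Column $N+1$ gives $\kappa\langle(u+S)P(u)\rangle$, because raising the top power in a Vandermonde determinant by one multiplies it by the sum of the variables. The claim is now the Desnanot--Jacobi identity for the last two rows and columns of $A$.
\end{proof}

\begin{remark}\label{rem:ratio}
The bordered minors show that $\E P(z)$ and $\E[(z+S)P(z)]$ are monic polynomials of degrees $N$ and $N+1$, both orthogonal to all $g_j$. For a MOPE in which $\vec k+\vec e_r$ is a normal index, the second one therefore differs from $p_{\vec k+\vec e_r}$ by a multiple of $p_{\vec k}$.
\end{remark}

\subsection{Bounds for arbitrary ensembles}

\begin{lemma}\label{lem:pick}
For a polynomial ensemble in $I$, the polynomial $\E P$ has no zeros outside $I$. The function $\Phi$ defined as in \eqref{eq:Phin} has the form
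\begin{equation}\label{eq:pick}
\Phi(z)=z-\int_I\frac{d\nu(x)}{z-x}
\end{equation}
with a positive measure $\nu$ of mass at most $1$. For $z,w\notin I$,
\begin{equation}\label{eq:second}
\frac{\E[P(z)P(w)]}{\E P(z)\,\E P(w)}=\frac{\Phi(z)-\Phi(w)}{z-w}.
\end{equation}
\end{lemma}

\begin{proof}
For real $z\notin I$ the sign of $P(z)$ is deterministic, so $\E P(z)\ne0$. For non-real $z$, apply Lemma \ref{lem:fay} with $f=0$ and $w=\bar z$. The left-hand side is not zero, so again $\E P(z)\neq0$. Now \eqref{eq:second} is a restatement of Lemma \ref{lem:fay}.

Taking $w=\bar z$ in \eqref{eq:second} gives $\Im\Phi(z)\ge\Im z$ on $\HH$. Thus $\Phi(z)-z$ is a real rational function that vanishes at infinity, has its poles in $I$, and has non-negative imaginary part on $\HH$. This gives \eqref{eq:pick}. For $z>1$ and $w=-z$ the left-hand side of \eqref{eq:second} is positive, and the right-hand side is $1-\int(z^2-x^2)^{-1}d\nu(x)$. Hence $\nu(I)\le z^2$, and we let $z\downarrow1$.
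\end{proof}

\begin{proposition}\label{prop:bound}
For every polynomial ensemble in $I$ and every $f\in\mathcal X$,
\[
\big|\E e^{X(f)-\E X(f)}\big|\le e^{C\|f\|^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $f$ is real. Let $\eta=|\Im z|>0$. By Lemma \ref{lem:pick}, every polynomial ensemble in $I$ satisfies
\[
\frac{\E|P(z)|^2}{(\E|P(z)|)^2}\le\frac{\E|P(z)|^2}{|\E P(z)|^2}=1+\int\frac{d\nu(x)}{|z-x|^2}\le1+\eta^{-2}.
\]
Apply this to the ensemble reweighted by $|P(z)|^{-1}$. For $Y=\log|P(z)|$ in the original ensemble we obtain $\E e^Y\,\E e^{-Y}\le1+\eta^{-2}$. So $\E e^{|Y-Y'|}\le2+2\eta^{-2}$ for an independent copy $Y'$. As $(\log y)^2$ is concave for $y\geq e$, Jensen's inequality gives
\[
(\Var Y)^{1/2}\le1+\log(2+2\eta^{-2}).
\]

Extend $f$ to a $C^2$ function $\tilde f$ on $\C$, supported in $|z|\le3$, with $|\nabla^2\tilde f|\le C\|f\|$. By Green's formula,
\[
X(f)=\frac1{2\pi}\int_\C\nabla^2\tilde f(z)\log|P(z)|\,d^2z .
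\]
Minkowski's inequality now gives $\Var X(f)\le C\|f\|^2$. The same bound holds after reweighting by $e^{tX(f)}$ for real $t$. It says that the second derivative of $t\mapsto\log\E e^{t(X(f)-\E X(f))}$ is at most $C\|f\|^2$. This function vanishes to second order at $0$, and the claim follows.
\end{proof}

\subsection{Limit fields}

Put $\tau_n(f)=\E e^{\xi_n(f)}$. These are holomorphic functions on the separable space $\mathcal X$. By Proposition \ref{prop:bound} they are uniformly bounded, hence uniformly Lipschitz, on bounded sets. So every subsequence has a further subsequence that converges pointwise, with all derivatives, to a holomorphic function $\tau$. Along it $\xi_n$ converges, with all moments, to a centered limit field $\xi$ that is linear in $f$, and $\tau(f)=\E e^{\xi(f)}$. Every limit field arises in this way, and
\begin{equation}\label{eq:growth}
\tau(0)=1,\qquad|\tau(f)|\le e^{C\|f\|^2}.
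\end{equation}

For $z\notin I$ define $\ell_z\in\mathcal X$ by
\[
\ell_z(x)=\log(1-x/z),\qquad\text{so that}\quad P(z)=z^Ne^{X(\ell_z)}.
\]
The map $z\mapsto\ell_z$ is holomorphic, also at $z=\infty$, and $\|\ell_z\|\le C/|z|$ for $|z|\ge2$. Where $\tau(f)\ne0$, let
\[
q(f)=\frac{d}{dt}\log\tau(f+t\iota)\Big|_{t=0}.
\]
The factors $z^Nw^N$ and the centering constants cancel from Lemma \ref{lem:fay}, so the identity passes to the limit. Whenever the denominator on the left is not zero, it reads
\begin{equation}\label{eq:fay}
\frac{\tau(f)\,\tau(f+\ell_z+\ell_w)}{\tau(f+\ell_z)\,\tau(f+\ell_w)}=1+\frac{q(f+\ell_z)-q(f+\ell_w)}{z-w}.
\end{equation}
For $z=w$ the right-hand side is understood as a limit.

\section{Zeros of the moment generating function}\label{sec:zeros}

In this section we fix a limit $\tau$ and assume that
\begin{equation}\label{eq:hyp}
\tau(t\iota)\ne0\quad\text{for all }t\in\C.
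\end{equation}
By \eqref{eq:growth} and Hadamard's factorization theorem, this means that $\tau(t\iota)=e^{\sigma^2t^2/2}$, where $\sigma^2=\Var\xi(\iota)\le C$.

\subsection{An estimate for analytic functions}

The next lemma is a form of Nevanlinna's lemma on the logarithmic derivative \cite{Hayman}.

\begin{lemma}\label{lem:nev}
Let $F$ be analytic on the closed disc $|\lambda|\le4$, with $|F|\le e^M$ there and $F(0)\ne0$. Put $B=M-\log|F(0)|$. If $\lambda$ is uniformly distributed on the unit circle, then
\[
\big(\E(M-\log|F(\lambda)|)^2\big)^{1/2}\le CB,\qquad\E\left|\frac{F'(\lambda)}{F(\lambda)}\right|^{1/2}\le C(1+B).
\]
\end{lemma}

\begin{proof}
By Jensen's formula, $F$ has at most $B/\log2$ zeros $a_j$ in $|\lambda|<2$. In that disc write
\[
F(\lambda)=e^{M-h(\lambda)}\prod_j\frac{2(\lambda-a_j)}{4-\bar a_j\lambda}.
\]
Then $h$ is analytic, $\Re h\ge0$ by the maximum principle, and $\Re h(0)\le B$. Harnack's inequality gives $\Re h+|h'|\le CB$ on the unit circle. On that circle, the logarithm of the modulus of each factor is bounded in $L^2$, and the square root of the modulus of its logarithmic derivative is bounded in $L^1$. Both bounds are uniform in $a_j$. Summing over the factors, and using that the square root is subadditive, proves the lemma.
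\end{proof}

\subsection{Inserting a characteristic polynomial}

\begin{proposition}\label{prop:zerofree}
Assume \eqref{eq:hyp}. For every sufficiently large integer $r$,
\[
\tau(t\iota+\ell_z)\ne0\qquad\text{if }|t|\le r/2\text{ and }|z|\ge2r^{45}.
\]
\end{proposition}

\begin{proof}
Put $\rho=r^{45}$ and $k=r^3$. Let $t$ be uniform on the circle $|t|=r$, and let $z_1,\dots,z_k$ be uniform on the circle $|z|=\rho$, all independent. In Steps 1--3, probabilities and expectations refer to these variables. For $0\le j\le k$ set
\[
f_j=\ell_{z_1}+\dots+\ell_{z_j},\qquad T_j=\tau(t\iota+f_j),\qquad L_j=\E\log|T_j|.
\]

\emph{Step 1: moment bounds.} For fixed $t$ and $z_i$, consider
\[
F(\lambda)=\tau\Big(\lambda t\iota+\sum_{i\le j}\ell_{z_i/\lambda}\Big).
\]
Then $F(0)=1$. Since $k\le\rho$, \eqref{eq:growth} gives $|F|\le e^{Cr^2}$ for $|\lambda|\le4$. For $|\lambda|=1$, the tuple $(\lambda t,z_1/\lambda,\dots,z_k/\lambda)$ has the same law as $(t,z_1,\dots,z_k)$. So Lemma \ref{lem:nev} yields
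\begin{equation}\label{eq:L2}
\big(\E(\log|T_j|)^2\big)^{1/2}\le Cr^2 .
\end{equation}
The same argument without the term $\lambda t\iota$ gives $\E\big|\log|\tau(f_j)|\big|\le C$. In particular $T_j$ and $\tau(f_j)$ are almost surely non-zero.

Next fix the $z_i$ and apply Lemma \ref{lem:nev} to $F(\lambda)=\tau(\lambda r\iota+f_j)$. Here $B=Cr^2-\log|\tau(f_j)|$ and $F'(\lambda)/F(\lambda)=r\,q(\lambda r\iota+f_j)$. Averaging over the $z_i$ gives
\begin{equation}\label{eq:logder}
\E\,|q(t\iota+f_j)|^{1/2}\le Cr^2 .
\end{equation}

\emph{Step 2: the sequence $L_j$ is almost linear.} Let $1\le j<k$. Put $q_j=q(t\iota+f_j)$, and let $T_j'$ and $q_j'$ be obtained from $T_j$ and $q_j$ by replacing $z_j$ with $z_{j+1}$. This replacement does not change their laws. By \eqref{eq:fay} with $f=t\iota+f_{j-1}$,
\begin{equation}\label{eq:ratio}
\frac{T_{j-1}T_{j+1}}{T_jT_j'}=1+\frac{q_j-q_j'}{z_j-z_{j+1}} .
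\end{equation}
Let $\mathcal B$ be the event that $|z_j-z_{j+1}|<r^{33}$, or $|q_j|>r^{28}$, or $|q_j'|>r^{28}$. By \eqref{eq:logder} and Markov's inequality, $\mathcal B$ has probability at most $Cr^{-12}$.

Take the logarithm of the modulus in \eqref{eq:ratio}, and then the expectation. Outside $\mathcal B$, the right-hand side shows that the logarithm is at most $4r^{-5}$ in absolute value. On $\mathcal B$ we use the left-hand side. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, its contribution is at most $Cr^2\cdot r^{-6}$ in absolute value. Therefore
\begin{equation}\label{eq:linear}
|L_{j+1}-2L_j+L_{j-1}|\le Cr^{-4}.
\end{equation}

\emph{Step 3: the slope is small.} By \eqref{eq:hyp}, the function $\log|\tau(t\iota)|$ is harmonic, so $L_0=0$. Summing \eqref{eq:linear} twice gives $L_k\ge kL_1-Ck^2r^{-4}$. On the other hand $L_k\le Cr^2$ by \eqref{eq:L2}. Since $k=r^3$, we conclude that
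\begin{equation}\label{eq:slope}
L_1\le C/r .
\end{equation}

\emph{Step 4: there are no zeros.} For $t\in\C$ define
\[
J(t)=\frac1{2\pi}\int_0^{2\pi}\log\left|\frac{\tau(t\iota+\ell_{\rho e^{i\theta}})}{\tau(t\iota)}\right|d\theta .
\]
The quotient is entire in $t$ by \eqref{eq:hyp}, so $J$ is subharmonic. Jensen's formula in the variable $1/z$ gives
\[
J(t)=\sum\log(|z|/\rho)\ge0,
\]
where the sum runs over the zeros of $z\mapsto\tau(t\iota+\ell_z)$ in $|z|>\rho$. The mean of $J$ over the circle $|t|=r$ is $L_1-L_0=L_1$. For $|t|\le r/2$ the Poisson kernel of that circle is at most $3$, so $J(t)\le3L_1$. For large $r$ this is less than $\log2$ by \eqref{eq:slope}. Hence no zero has $|z|\ge2\rho$.
\end{proof}

\begin{proposition}\label{prop:exp}
Assume \eqref{eq:hyp}. There is a function $\phi$, analytic in $|z|>1$ and vanishing at infinity, such that
\[
\tau(t\iota+\ell_z)=\tau(t\iota)\,\tau(\ell_z)\,e^{t\phi(z)},\qquad t\in\C,\quad|z|>1.
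\]
\end{proposition}

\begin{proof}
For each $t$, expand near $z=\infty$:
\begin{equation}\label{eq:uj}
\log\frac{\tau(t\iota+\ell_z)}{\tau(t\iota)}=\sum_{j\ge1}u_j(t)z^{-j}.
\end{equation}
Each $u_j$ is a polynomial in the Laurent coefficients of the quotient, so it is entire. Let $r$ be a large integer and $|t|\le r/2$. By Proposition \ref{prop:zerofree}, the logarithm is analytic in $|z|>2r^{45}$. Its real part is at most $Cr^2$ there, by \eqref{eq:growth} and $\tau(t\iota)=e^{\sigma^2t^2/2}$. The Borel--Carath\'eodory inequality for Taylor coefficients gives $|u_j(t)|\le Cr^2(2r^{45})^j$. Thus every $u_j$ is a polynomial.

Now let $t$ be real, and let $\Phi_{n,t}$ be the function \eqref{eq:Phin} of the ensemble $\mathbb P_n$ reweighted by $e^{tS_n}$. Then
\[
\frac{d}{dt}\log\frac{\tau_n(t\iota+\ell_z)}{\tau_n(t\iota)}=\Phi_{n,t}(z)-z .
\]
By \eqref{eq:pick}, all Laurent coefficients of the right-hand side have modulus at most $1$. Passing to the limit gives $|u_j'(t)|\le1$ on $\R$. A bounded polynomial is constant, so $u_j(t)=u_j(0)+t\,u_j'(0)$.

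Put $\phi(z)=\sum_ju_j'(0)z^{-j}$, which converges for $|z|>1$. For each $t$ the claim holds for large $z$ by \eqref{eq:uj}, and then for $|z|>1$ by analytic continuation.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Clearly (c) implies (a). If (b) fails, then some limit $\tau(t\iota)$ has a zero and is not the moment generating function of a Gaussian. So (a) implies (b).

Assume (b), and let $\tau$ be any limit. By Hurwitz's theorem \eqref{eq:hyp} holds. With $\phi$ from Proposition \ref{prop:exp}, put
\[
D(z,w)=1+\frac{\phi(z)-\phi(w)}{z-w}.
\]
Choose $R>1$ so large that $\tau(\ell_z)$ and $D(z,w)$ do not vanish for $|z|,|w|>R$. We claim that for all $z_1,\dots,z_k$ in $|z|>R$, not necessarily distinct,
\begin{equation}\label{eq:product}
\tau\Big(t\iota+\sum_{i=1}^k\ell_{z_i}\Big)=\tau(t\iota)\prod_{i=1}^k\tau(\ell_{z_i})e^{t\phi(z_i)}\prod_{i<j}D(z_i,z_j).
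\end{equation}
This holds for $k=0$ and $k=1$. For $k\ge2$ take $f=t\iota+\sum_{i\le k-2}\ell_{z_i}$, $z=z_{k-1}$ and $w=z_k$. By induction, $\tau$ does not vanish at $f$, $f+\ell_z$ and $f+\ell_w$, and $q(f+\ell_z)-q(f+\ell_w)=\phi(z)-\phi(w)$. So \eqref{eq:fay} gives
\[
\tau(f+\ell_z+\ell_w)=\frac{\tau(f+\ell_z)\,\tau(f+\ell_w)}{\tau(f)}\,D(z,w),
\]
which is \eqref{eq:product}.

Formula \eqref{eq:product} only gives integer moments of characteristic polynomials, and these do not determine a log-normal law. We therefore send the points $z_i$ to infinity. Let $f\neq0$ be a real polynomial with $f(0)=0$. For large $p\in\mathbb N$, all zeros $z_i$ of $1+f/p$ satisfy $|z_i|>R$, and
\[
h_p:=\log(1+f/p)=\sum_i\ell_{z_i}.
\]
By \eqref{eq:product} with $t=0$, there are numbers $A,B$ such that $\tau(jh_p)=A^jB^{j(j-1)/2}$ for all integers $j\ge0$. They are positive because $h_p$ is real. Thus $\log\tau(jp\,h_p)$ is a polynomial of degree at most two in $j$. Since $ph_p\to f$ in $\mathcal X$, the same is true for $\log\tau(jf)$.

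Applying this to $f/d$ for all $d\in\mathbb N$, we find that $\log\tau(tf)$ agrees with one such polynomial at all rational $t\ge0$. Hence $\xi(f)$ is Gaussian. Constants do not fluctuate and polynomials are dense in $\mathcal X$. So $\xi(f)$ is Gaussian for every real $f\in\mathcal X$, and by linearity $\xi$ is a Gaussian field. \qed

\subsection{Proof of Theorem \ref{thm:class}(i), (ii) and Corollary \ref{cor:iff}}

Let $\xi$ be a Gaussian limit field with bilinear covariance $\mathcal C$. Then $\tau(f)=e^{\mathcal C(f,f)/2}$ and $q(f)=\mathcal C(\iota,f)$. Put $\Phi(z)=z+\mathcal C(\iota,\ell_z)$ for $z\notin I$. Since $\Phi_n(z)-z=\frac{d}{dt}\log\tau_n(\ell_z+t\iota)|_{t=0}$, we have $\Phi_n\to\Phi$ along the subsequence. With $f=0$, identity \eqref{eq:fay} becomes
\begin{equation}\label{eq:cov}
e^{\mathcal C(\ell_z,\ell_w)}=\frac{\Phi(z)-\Phi(w)}{z-w},\qquad z,w\notin I .
\end{equation}

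\begin{proof}[Proof of (i)]
The left-hand side of \eqref{eq:cov} never vanishes, so $\Phi$ is univalent on $\C\setminus I$. By \eqref{eq:pick}, it commutes with conjugation, maps $\HH$ into $\HH$, and equals $z+O(1/z)$ at infinity. Hence $K=\HH\setminus\Phi(\HH)$ is a hull and $c_K=\Phi^{-1}$.

For a polynomial $f$ we have $\xi(f)=\frac1{2\pi i}\oint f(z)\,\partial_z\xi(\ell_z)\,dz$ over a large circle. So \eqref{eq:cov} gives
\[
\Var\xi(f)=\frac1{(2\pi i)^2}\oint\!\!\oint f(z)f(w)\left(\frac{\Phi'(z)\Phi'(w)}{(\Phi(z)-\Phi(w))^2}-\frac1{(z-w)^2}\right)dw\,dz .
\]
Take the $z$-circle much larger than the $w$-circle. The second term then integrates to zero. In the first term substitute $\zeta=\Phi(z)$ and $\eta=\Phi(w)$, and expand $(\zeta-\eta)^{-2}=\sum_{l\ge1}l\eta^{l-1}\zeta^{-l-1}$. The result is $\sigma_K^2(f)$.

The hull is unique. Indeed, the same computation shows that for any hull, the bilinear form of $\sigma_K^2$ evaluated at $(\iota,x^j)$ gives $-j$ times the coefficient of $z^{-j}$ in $c_K^{-1}(z)$.
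\end{proof}

\begin{proof}[Proof of (ii)]
Consider a MOPE \eqref{eq:mope}, fix $w\notin I$, and let $Q_w(z)=\E[P(z)/P(w)]$. This is a polynomial of degree at most $N$ in $z$. It is a multiple of the first bordered minor in the proof of Lemma \ref{lem:fay}, formed with the functions $g_j(x)/(w-x)$. Hence it is orthogonal to these functions.

If $0\le l\le k_r-2$, then $(w-x)x^lw_r(x)$ is a combination of the $g_j$. Therefore $\int Q_w(x)\,x^lw_r(x)\,d\mu(x)=0$. These are at least $N-m$ conditions that do not depend on $w$, and they are linearly independent because $Z\ne0$. So all $Q_w$ lie in one space of dimension at most $m+1$.

The kernel $\tau_n(\ell_z-\ell_w)$ equals $Q_w(z)$ times a function of $z$ and a function of $w$. It therefore has rank at most $m+1$, and so does its limit. By \eqref{eq:cov} this limit is
\[
\tau(\ell_z)\,\tau(\ell_w)\,\frac{z-w}{\Phi(z)-\Phi(w)}.
\]
Write $c_K(\zeta)=\zeta+\sum_{j\ge1}\gamma_j\zeta^{-j}$. We find that
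\[
\frac{c_K(\zeta)-c_K(\eta)}{\zeta-\eta}=1-\sum_{i,j\ge1}\gamma_{i+j-1}\zeta^{-i}\eta^{-j}
\]
has rank at most $m+1$. So the Hankel matrix $(\gamma_{i+j-1})$ has rank at most $m$. By Kronecker's theorem, $c_K(\zeta)-\zeta$ is rational with at most $m$ poles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Under the two conditions, all limit fields are Gaussian by Theorem \ref{thm:main}, and they have the same hull by (i). Their covariances agree on polynomials, hence on $\mathcal X$. So the whole sequence converges. Conversely, if the CLT holds for all polynomials, then all limit fields are Gaussian with the same hull, and $\Phi_n\to c_K^{-1}$ along the whole sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}(iii)}

Call $c$ \emph{$L$-realizable} if it is the symbol of a Gaussian limit field of polynomial ensembles in $[-L,L]$. A deterministic point shows that $c(\zeta)=\zeta$ is $L$-realizable for every $L>0$. If $L$-realizable symbols converge to a symbol $c$ uniformly near infinity, then $c$ is $L$-realizable. This follows from a diagonal argument for the joint laws of the $\xi_n(x^j)$, $j\geq1$.

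\begin{lemma}\label{lem:step}
Let $c$ be $L$-realizable, and let $a\in\R$ and $s>0$ satisfy $|a|+\sqrt s<L$. Then $c+s/(c-a)$ is $L'$-realizable for every $L'>L+s/(L-|a|)$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_k)$ be drawn from a polynomial ensemble in $[-L,L]$, and let $\xi^0$ denote its centered linear statistics. For $N>k$ let $H=\diag(x_1,\dots,x_k,a,\dots,a)$ have size $N$. Let $W$ be an independent GUE matrix with $\E|W_{ij}|^2=s/N$.

We first check that the eigenvalues $y_i$ of $H+W$ form a polynomial ensemble. Let $\gamma$ be the centered normal density of variance $s/N$. Given the eigenvalues $h_j$ of $H$, the $y_i$ have density $\Delta(y)\det(\gamma(y_i-h_j))/\Delta(h)$, times a constant that does not depend on $h$ \cite{J2}. In our confluent case this is a constant times
\[
\frac{\Delta(y)}{\Delta(x)}\det\Big(\big(\gamma^{(l)}(y_i-a)\big)_{0\le l<N-k}\ \Big|\ \big(\Gamma(y_i,x_j)\big)_{1\le j\le k}\Big).
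\]
Here $\Gamma(y,x)$ is the divided difference of $h\mapsto\gamma(y-h)$ at the nodes $x,a,\dots,a$, with $a$ repeated $N-k$ times. When we integrate against the law \eqref{eq:PE} of $x$, the factor $\Delta(x)$ cancels. By Andr\'eief's identity the last $k$ columns become $\int\Gamma(y_i,x)g_j(x)\,d\mu(x)$. The result has the form \eqref{eq:PE}.

If $\theta>\sqrt s$ and $\Pi$ is a projection of fixed positive rank, the largest eigenvalue of $W+\theta\Pi$ converges in probability to $\theta+s/\theta$ \cite{Peche}. By monotonicity of eigenvalues and by symmetry, all $y_i$ lie in $[-L',L']$ with probability tending to one. We condition on this event.

Let $\omega$ be the inverse of $\zeta+s/(\zeta-a)$ near infinity. By the semicircle law, the upper left $k\times k$ block of $(z-a-W)^{-1}$ converges in probability to $(\omega(z)-a)^{-1}$ times the identity, for large $|z|$. Therefore
\[
\frac{\det(z-H-W)}{\det(z-a-W)}\longrightarrow\prod_{j=1}^k\frac{\omega(z)-x_j}{\omega(z)-a}
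\]
in probability, uniformly on a large circle. The fluctuations of $a+W$ converge to the Gaussian field $\xi^{\mathrm{GUE}}$ with symbol $\omega^{-1}$ \cite{J1}. Take logarithms and compare Laurent coefficients. As $N\to\infty$, the fluctuations of $H+W$ converge to a field $\xi$ with
\[
\xi(\ell_z)=\xi^{\mathrm{GUE}}(\ell_z)+\xi^0(\ell_{\omega(z)}),
\]
where the two terms are independent. The centering is correct because Proposition \ref{prop:bound} gives uniform integrability.

Finally, let $\xi^0$ converge to the Gaussian field with symbol $c=\Phi^{-1}$, and use a diagonal sequence. The limit field is Gaussian. By \eqref{eq:cov}, the exponential of its covariance at $(\ell_z,\ell_w)$ is
\[
\frac{\omega(z)-\omega(w)}{z-w}\cdot\frac{\Phi(\omega(z))-\Phi(\omega(w))}{\omega(z)-\omega(w)}=\frac{\Phi(\omega(z))-\Phi(\omega(w))}{z-w}.
\]
So its symbol is $(\Phi\circ\omega)^{-1}=c+s/(c-a)$.
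\end{proof}

Lemma \ref{lem:step} is one step of the Euler scheme for Loewner's equation. Let $K$ be a simple curve in $\HH$ that starts on $\R$. Then $c_K=G_T$, where
\[
\partial_sG_s(\zeta)=\frac1{G_s(\zeta)-U_s},\qquad G_0(\zeta)=\zeta,
\]
and $U$ is continuous and real. Moreover, $T$ and $M=\sup|U|$ are bounded in terms of $\sup_{\zeta\in K}|\zeta|$, see \cite[Section 4.1]{Lawler}.

Start from $c(\zeta)=\zeta$ with $L=M+\sqrt T+2$. Apply Lemma \ref{lem:step} $p$ times, with $s=T/p$ and $a=U_{jT/p}$ for $j=0,\dots,p-1$. Since $L-|a|\geq2$, at each step we may take $L'=L+T/p$. So all Euler approximations are $(M+\sqrt T+T+2)$-realizable. They converge to $c_K$ uniformly near infinity as $p\to\infty$. Hence $c_K$ is realizable, with $L$ bounded in terms of $\sup_{\zeta\in K}|\zeta|$.

A general hull is reached by Loewner's slit approximation (compare \cite{Bauer}). The map $c_K^{-1}$ extends conformally to the complement of some real interval. Take the image of the upper half of a thin ellipse around this interval, and stop the resulting arc just before it returns to $\R$. These simple curves stay in a fixed disc. By Carath\'eodory's kernel theorem, their symbols approximate $c_K$ uniformly near infinity. So $c_K$ is realizable. \qed

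\section{Applications}\label{sec:appl}

We first revisit the examples of \cite{DFK}, now without any restriction on the number of distinct parameters. CLTs for these models are known \cite{BS,BG1,JL}, and our purpose is to show how little has to be checked. We then turn to ensembles for which no formulas are available. Models with unbounded support are conditioned on a large interval, as in Section \ref{ss:mope}.

\subsection{GUE with external source}

Let $M=H_n+W_n$, where $H_n$ is a deterministic Hermitian matrix of bounded norm and $W_n$ is an $n\times n$ GUE matrix with $\E|W_{ij}|^2=1/n$. The eigenvalues form a polynomial ensemble, and they leave a fixed interval with exponentially small probability. The centered trace is exactly $N(0,1)$. By Theorem \ref{thm:main}, all limit fields are Gaussian.

Suppose that the spectral measure of $H_n$ converges to $\nu$, and let $\varrho$ be the limiting spectral measure of $M$. Gaussian integration by parts gives $\Cov(S_n,X_n(f))=n^{-1}\E X_n(f')$. Hence $\Phi(z)=z-\int(z-x)^{-1}d\varrho(x)$. This is the subordination function of the free convolution of $\nu$ with the semicircle law \cite{Biane}, and its inverse is
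\[
c(\zeta)=\zeta+\int\frac{d\nu(h)}{\zeta-h}.
\]

\subsection{Infinitely divisible traces}

\begin{corollary}\label{cor:id}
Consider polynomial ensembles on $\R$ whose points lie in a fixed compact interval with probability tending to one. If $S_n$ is infinitely divisible for every $n$, then all limit fields are Gaussian.
\end{corollary}

\begin{proof}
The law of $\xi(\iota)$ is a weak limit of shifted infinitely divisible laws, so it is infinitely divisible. Its moment generating function is entire. By the L\'evy--Khinchin formula this function is the exponential of an entire function, so \eqref{eq:hyp} holds. Thus $\xi(\iota)$ is Gaussian, and Theorem \ref{thm:main} applies.
\end{proof}

Take the Wishart density $(\det M)^\alpha e^{-n\Tr M\Sigma}$, with $0\le\alpha=O(n)$ and with the eigenvalues $\sigma_j$ of $\Sigma$ bounded away from zero. The norm of $M$ is bounded with probability tending to one, and $\E e^{tS_n}=\prod_j(1-t/(n\sigma_j))^{-n-\alpha}$ for small $t$. So the trace is a sum of independent gamma variables, and Corollary \ref{cor:id} applies.

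The multiple Charlier and Meixner ensembles are Schur measures proportional to $s_\lambda(\alpha)s_\lambda(\rho)$, with points $(\lambda_j+n-j)/n$, see \cite{DFK}. We allow arbitrary $\alpha\in(0,1]^n$. The specialization $\rho$ has generating function $\mathcal H(u)=e^{Tu}$, or $\mathcal H(u)=(1-au)^{-T}$ with fixed $a\in(0,1)$ and an integer $T\ge n$. In both cases let $T=O(n)$. By the Cauchy identity,
\[
\E u^{|\lambda|}=\prod_j\frac{\mathcal H(u\alpha_j)}{\mathcal H(\alpha_j)},
\]
which is the generating function of a Poisson variable or of a sum of independent negative binomial variables. By Pieri's rule, $\mathbb P(\lambda_1=k)\le h_k(\alpha)h_k(\rho)\le\binom{n+k}{k}\mathcal H(u)u^{-k}$ for a fixed $u>1$ close to $1$. This gives confinement, so Corollary \ref{cor:id} applies again.

\subsection{Discrete ensembles and Wronskians}

Let $V_n$ be an $n$-dimensional space of polynomials of degree $O(n)$, with basis $v_j(u)=\sum_kg_j(k)u^k$. The space is \emph{totally non-negative} if the basis can be chosen real with $\det(g_j(k_i))\ge0$ for all $k_1<\dots<k_n$. In that case the weights $\Delta(k)\det(g_j(k_i))$ define a polynomial ensemble with points $k_i/n$. Every polynomial ensemble with $n$ points on a bounded part of the lattice $n^{-1}\mathbb Z_{\ge0}$ has this form. Let $\Wr(V_n)$ be the Wronskian of the basis.

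\begin{corollary}\label{cor:wr}
All limit fields of these ensembles are Gaussian if and only if the distance $d_n$ from $1$ to the zeros of $\Wr(V_n)$ satisfies $nd_n\to\infty$.
\end{corollary}

\begin{proof}
By the Cauchy--Binet formula,
\[
u^{n(n-1)/2}\Wr(V_n)(u)=\det\big((u\partial_u)^{i-1}v_j\big)=\sum_{k_1<\dots<k_n}\Delta(k)\det(g_j(k_i))\,u^{k_1+\dots+k_n}.
\]
At $u=e^{t/n}$ this is a constant multiple of $\E e^{tS_n}$. So the condition is (b) of Theorem \ref{thm:main}.
\end{proof}

Karp and Purbhoo \cite{KP} proved that a space of polynomials is totally non-negative whenever all zeros of its Wronskian lie in $(-\infty,0]$. By Corollary \ref{cor:wr}, \emph{every} sequence of such spaces of degree $O(n)$ has Gaussian fluctuations. The multiple Krawtchouk ensembles are one explicit case, since their trace is a sum of independent Bernoulli variables, up to an affine map. In general, the spaces with a given Wronskian correspond to solutions of Bethe ansatz equations \cite{MTV}, and no formula for them or for their recurrence coefficients is known.

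\subsection{The number of intervals}

For unitary ensembles, the CLT is usually associated with a connected limiting spectrum. For polynomial ensembles this condition is neither necessary nor sufficient. The GUE with external source can have many intervals and is always Gaussian.

In the other direction, let $M_n$ be unitarily invariant, with eigenvalues forming a polynomial ensemble in $I$. Let $W_n$ be an independent GUE matrix with entries of variance $s/n$. Then the eigenvalues of $M_n+W_n$ form a polynomial ensemble \cite{CKW}, and the trace gains an independent $N(0,s)$ summand. By Cram\'er's decomposition theorem and Theorem \ref{thm:main}, $M_n+W_n$ has Gaussian fluctuations if and only if $M_n$ does. Take for $M_n$ a two-cut ensemble with non-Gaussian fluctuations \cite{Pastur}. For large $s$ the limiting spectrum of $M_n+W_n$ is a single interval \cite{Biane}, and still the CLT fails.

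\end{document}
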